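# A Cauchy–Schwarz proof of the classification of masas by their left-right measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee showed that the type of a masa in a separable II₁ factor can be read off from the atoms in the fibres of its left-right measure. We give a short proof that uses only bounded operators and elementary measure theory. Its one substantial step is an application of the Cauchy–Schwarz inequality. We also show that his criterion for semiregularity must be imposed in all coordinates, because every non-singular masa satisfies it in some coordinates.

## 1. Introduction

### 1.1 The theorem

Let $(M,\tau)$ be a II₁ factor with separable predual and let $A\subset M$ be a masa. Put
$$\mathcal N(A)=\{u\in\mathcal U(M):uAu^*=A\},\qquad N=\mathcal N(A)''.$$
The masa is *Cartan* if $N=M$, *singular* if $N=A$, and *semiregular* if $N$ is a factor. Let $e_A$ and $e_N$ be the projections of $L^2(M)$ onto $L^2(A)$ and $L^2(N)$.

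Let $X=[0,1]$, with Lebesgue measure $\lambda$, and let $\Delta\subset X^2$ be the diagonal. Fix a *coordinatization* of $A$, meaning a trace-preserving identification $A=L^\infty(X,\lambda)$. Let $h\in A$ be the function $h(t)=t$. Left and right multiplication by $h$ on $L^2(M)$ have a joint spectral measure $P$ on $X^2$, and
$$\Big(\int a(s)b(t)\,dP(s,t)\Big)\xi=a\xi b \tag{1}$$
for all bounded Borel functions $a,b$ and all $\xi\in L^2(M)$. The *left-right measure* of $A$ is the class of a finite Borel measure $\eta$ with the same null sets as $P$. Fix any such $\eta$.

By (1), every finite measure $\mu\ll\eta$ has absolutely continuous marginals. It therefore has two disintegrations
$$\mu=\int_X\mu_t\otimes\delta_t\,dt=\int_X\delta_s\otimes\mu^s\,ds .$$
The *fibres* $\mu_t$ and $\mu^s$ are Borel families of finite measures on $X$, unique almost everywhere. Set
$$S=\{(s,t):\eta_t(\{s\})>0\},\qquad \eta_{\rm at}=\eta|_{S\setminus\Delta},\qquad \eta_{\rm na}=\eta|_{S^c\setminus\Delta}.$$

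A closed $A$-subbimodule of $L^2(M)$ is *discrete* if it is isomorphic to some $\bigoplus_iL^2(X^2,\mu_i)$ in which almost all fibres of each $\mu_i$, in both directions, are purely atomic. It is *diffuse* if the same holds with "atomless" in place of "purely atomic". It is *mixed* if it is the direct sum of a nonzero discrete bimodule and a nonzero diffuse one.

**Theorem A.** $P(S)=e_N$.

**Theorem B (classification of types).**

1. $A$ is Cartan $\iff\eta_{\rm na}=0\iff L^2(A)^\perp$ is discrete.
2. $A$ is singular $\iff\eta_{\rm at}=0\iff L^2(A)^\perp$ is diffuse.
3. $A\subsetneq N\subsetneq M\iff\eta_{\rm at}\ne0$ and $\eta_{\rm na}\neq0\iff L^2(A)^\perp$ is mixed.
4. $A$ is semiregular $\iff$ in every coordinatization the closed support of $\eta_{\rm at}$ is $X^2$. In any one coordinatization, $A$ is semiregular $\iff\eta_{\rm at}(E\times F)>0$ for all Borel sets $E,F$ of positive measure.

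Theorem B is the main theorem of Mukherjee [8, Theorem 5.10], and Theorem A is contained in [8, Theorem 5.15]. All references to [8] are to the arXiv version of December 2008.

We have made two points of the original statement precise. Part 4 is stated there with no quantifier on the coordinatization, and its "if" direction is false for a single fixed one. Also, a literal reading of the definition of "mixed" in [8] would make the last equivalence in part 3 false. Section 4 gives the counterexamples.

### 1.2 Earlier proofs

Popa and Shlyakhtenko [13] identified $N$ with the set of $x\in M$ that generate a discrete bimodule. This contains the bimodule form of part 1. Related descriptions of the normalizer appear in [1] and [2].

The difficulty in Theorem A is that $S$ is defined by a one-sided condition. Atoms of the fibres $\eta_t$ give graphs of maps that may be far from injective, while normalizers give graphs of bijections. We know two earlier ways to pass from one to the other.

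* Mukherjee [8] uses the Jankov–von Neumann selection theorem and Foran's structure theorem for functions with Lusin's property (N). To identify $L^2(N)$ he then needs an $L^2$ version of Dye's theorem, proved with unbounded operators, a maximality argument, and Popa's theorem [10] that the bimodule $L^2(N)$ has multiplicity one.
* The shortest earlier route we know uses Popa's theorem that a one-sided intertwining of masas yields a two-sided one [11, Theorem A.1]. It follows that the subbimodules of finite dimension on one side span $L^2(N)$; see [12, Theorem 1.3.4 and §1.4] and Chifan [3, §2]. These arguments use the basic construction and abelian projections. Their essential input is Kadison's theory of masas in finite von Neumann algebras [7], which allows one to move a projection into a prescribed masa.

### 1.3 What is new

We replace this passage by the single estimate (4) below. The proof needs no selection theorem, unbounded operators, basic construction, comparison of projections, type I structure theory, multiplicity theory or maximality argument.

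Besides the facts already used to state the theorem, we need three textbook facts (see [14]):

* bounded operators have polar decompositions;
* $e_N$ maps $M$ onto $N$;
* closed operator-norm balls of $M$ are closed in $L^2(M)$.

Several ingredients have a history. Cutting bimodules along graphs is standard (compare [6], [13], [8]). Lemma 3 is essentially due to Dye [5], and we include its proof. Combining Cauchy–Schwarz with a fine partition is a device of Popa [9, Lemma 2.5], used there to show that an element is orthogonal to a normalizer. Its use here to obtain two-sided information from one-sided information is, to our knowledge, new. So is Proposition 4.

## 2. Proof of Theorem A

Let $\mathcal D_n$ be the partition of $X$ into $2^n$ dyadic intervals, half-open except for the last. For Borel maps $f,g:X\to X$ write
$$\Gamma_f=\{(f(t),t):t\in X\},\qquad \Gamma^g=\{(s,g(s)):s\in X\}.$$
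These maps need not be injective or preserve null sets.

**Lemma 1.** *Let $\mu\ll\eta$ be finite. The set $S_\mu=\{(s,t):\mu_t(\{s\})>0\}$ is Borel, is covered by countably many graphs $\Gamma_f$, and contains every $\Gamma_f$ up to a $\mu$-null set.*

*Proof.* The set is Borel because $\mu_t(\{s\})=\lim_n\sum_{I\in\mathcal D_n}1_I(s)\mu_t(I)$.

For rational $r>0$ let
$$f_r(t)=\min\{s:\mu_t([0,s])\ge r\},$$
with $f_r(t)=1$ if there is no such $s$. For $s<1$ we have $f_r(t)\le s\iff\mu_t([0,s])\ge r$, so $f_r$ is Borel. An atom $s$ of $\mu_t$ equals $f_r(t)$ whenever $\mu_t([0,s))<r\le\mu_t([0,s])$. Hence the graphs of the $f_r$ cover $S_\mu$.

Finally, each $t$-section of $\Gamma_f\setminus S_\mu$ is empty or is a single point of $\mu_t$-measure zero. ∎

Interchanging the variables, we obtain the following consequence:
$$\text{if }\mu(\Gamma^g)=0\text{ for every Borel }g,\text{ then almost every }\mu^s\text{ is atomless.}\tag{2}$$

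**Lemma 2.** *Let $x\in M$. Then $y=P(\Gamma_f)x$ lies in $M$ and satisfies $yAy^*\subset A$. Symmetrically, $z=P(\Gamma^g)x$ lies in $M$ and satisfies $z^*Az\subset A$. Moreover $P(\Delta)=e_A$.*

*Proof.* The sets $\bigcup_{I\in\mathcal D_n}I\times f^{-1}(I)$ decrease to $\Gamma_f$, so
$$y=\lim_n\sum_{I\in\mathcal D_n}1_I\,x\,1_{f^{-1}(I)}\quad\text{in }L^2(M).\tag{3}$$
Each sum is block diagonal with respect to two partitions of the identity, so it has operator norm at most $\|x\|$. Hence $y\in M$.

By (1), $ay=y(a\circ f)$ for every bounded Borel function $a$. Applying this to $\bar a$ and taking adjoints gives $y^*a=(a\circ f)y^*$. So for $b\in A$,
$$a\,yby^*=y(a\circ f)by^*=yby^*a .$$
Since $A$ is maximal abelian, $yby^*\in A$. The statement about $z$ follows by interchanging left and right.

For $f=\mathrm{id}$, the element $y$ commutes with $A$ and so lies in $A$. If $x\in A$, then $y=x$ by (3). Thus $P(\Delta)=e_A$. ∎

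**Lemma 3.** *If $z\in M$ satisfies $zAz^*\subset A$ and $z^*Az\subset A$, then $z\in N$.*

*Proof.* Let $z=v|z|$ be the polar decomposition. Then $|z|\in A$, so it suffices to show that $v\in N$. The contractions $z(|z|+\varepsilon)^{-1}$ converge $*$-strongly to $v$, so $vAv^*\subset A$ and $v^*Av\subset A$.

For distinct $I,J\in\mathcal D_n$, the element $w=1_Iv1_J$ is a partial isometry with the same two properties. Its projections $p=w^*w$ and $q=ww^*$ lie in $A$ and are orthogonal. Therefore $u=w+w^*+1-p-q$ is a self-adjoint unitary, and
$$uau=waw^*+w^*aw+a(1-p-q)\in A\qquad(a\in A).$$
So $u\in\mathcal N(A)$ and $w=up\in N$.

Summing over $I\ne J$ gives $v-\sum_I1_Iv1_I\in N$. By (3) these elements converge to $v-e_Av$. Hence $v\in L^2(N)\cap M=N$. ∎

**Proof of Theorem A.** Let $u\in\mathcal N(A)$ and let $f:X\to X$ be a Borel function representing $u^*hu$. By (1),
$$\int|s-f(t)|^2\,d\langle P(s,t)u,u\rangle=\|hu-uf\|_2^2=0,$$
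so $u=P(\Gamma_f)u$. Lemma 1 gives $P(\Gamma_f)\le P(S)$. Since $\mathcal N(A)$ spans a dense subspace of $L^2(N)$, we get $e_N\le P(S)$.

For the reverse inequality, let $x\in M$ be orthogonal to $N$. Such elements are dense in $L^2(N)^\perp$, so it suffices to prove $P(S)x=0$. By Lemma 1, it is enough to show that $y=P(\Gamma_f)x$ vanishes for every Borel map $f$. Let $\nu$ be the measure $\nu(W)=\|P(W)y\|_2^2$. We make two observations.

*Almost every $\nu^s$ is atomless.* For a Borel map $g$, put
$$z=P(\Gamma^g)P(\Gamma_f)x=P(\Gamma_f)P(\Gamma^g)x.$$
By Lemma 2, $z$ satisfies the hypotheses of Lemma 3, so $z\in N$. Hence $\nu(\Gamma^g)=\|z\|_2^2=\langle z,x\rangle=0$, and (2) applies.

*For each interval $I$, the element $y1_Iy^*$ is the function $s\mapsto\nu^s(I)$.* It belongs to $A$ by Lemma 2, and for every Borel set $E$,
$$\tau(1_E\,y1_Iy^*)=\langle 1_Ey1_I,y\rangle=\nu(E\times I)=\int_E\nu^s(I)\,ds .$$

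Now put $b_n=\sum_{I\in\mathcal D_n}1_Iy^*y1_I$. By Cauchy–Schwarz and the trace property,
$$\boxed{\;\|y\|_2^4=\tau(b_n)^2\le\tau(b_n^2)=\sum_{I\in\mathcal D_n}\tau\big((y1_Iy^*)^2\big)=\int_X\sum_{I\in\mathcal D_n}\nu^s(I)^2\,ds.\;}\tag{4}$$
The integrand is at most $\nu^s(X)\max_{I\in\mathcal D_n}\nu^s(I)$. This tends to $0$ almost everywhere, because an atomless finite measure on $X$ has a uniformly continuous distribution function. It is also bounded by $\nu^s(X)^2=(yy^*)(s)^2\le\|y\|^4$. By bounded convergence, $y=0$. ∎

## 3. Proof of Theorem B

**The measure statements in parts 1–3.** Theorem A and Lemma 2 give
$$P(S\setminus\Delta)=e_N-e_A,\qquad P(S^c\setminus\Delta)=1-e_N .$$
Since $\eta$ and $P$ have the same null sets, $\eta_{\rm at}=0$ if and only if $N=A$, and $\eta_{\rm na}=0$ if and only if $N=M$.

**The bimodule statements in parts 1–3.** Let $\mu=k\eta$ be a finite measure with density $k$. Then $\mu_t=k(\cdot,t)\eta_t$ for almost every $t$, so the atoms of $\mu_t$ lie in the countable set $\{s:(s,t)\in S\}$. Thus almost all $\mu_t$ are purely atomic if and only if $\mu(S^c)=0$, and almost all are atomless if and only if $\mu(S)=0$.

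The same criteria hold for the fibres $\mu^s$. Indeed, Theorem A for the opposite algebra shows that $S'=\{(s,t):\eta^s(\{t\})>0\}$ also satisfies $P(S')=e_N$. So $S'=S$ up to an $\eta$-null set.

By the spectral theorem, every closed subbimodule $\mathcal H\subset L^2(M)$ is isomorphic to some $\bigoplus_iL^2(X^2,\mu_i)$ with each $\mu_i$ finite. In any such decomposition $P(W)$ acts as multiplication by $1_W$, and in particular $\mu_i\ll\eta$. Theorem A now gives
$$\mathcal H\text{ is discrete}\iff\mathcal H\subset L^2(N),\qquad \mathcal H\text{ is diffuse}\iff\mathcal H\perp L^2(N).$$
Since $L^2(A)^\perp=\big(L^2(N)\ominus L^2(A)\big)\oplus L^2(N)^\perp$, parts 1–3 follow.

**Part 4.** If $E$ and $F$ are disjoint Borel sets, then $E\times F$ misses $\Delta$. So Theorem A gives
$$\eta_{\rm at}(E\times F)>0\iff 1_EN1_F\ne0.\tag{5}$$

Suppose $N$ is a factor. Then $1_EN1_F\neq0$ whenever $E$ and $F$ are non-null. Any two non-null sets contain disjoint non-null subsets, so $\eta_{\rm at}$ charges every rectangle with non-null sides. In particular its closed support is $X^2$. This holds in every coordinatization.

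Suppose $N$ is not a factor, and let $p\ne0,1$ be a central projection of $N$. It commutes with $A$, so $p=1_E$ for some Borel set $E$. By (5), $\eta_{\rm at}(E\times E^c)=0$, so the rectangle condition fails. By coordinatizing $Ap$ and $A(1-p)$ separately we can arrange that $E=[0,c)$, where $c=\tau(p)$. In these coordinates the support of $\eta_{\rm at}$ misses $(0,c)\times(c,1)$. ∎

## 4. Why the two clarifications are needed

Full support in one coordinatization guarantees only that $A$ is not singular.

**Proposition 4.** *There is a coordinatization in which $\eta_{\rm at}$ has closed support $X^2$ if and only if $A$ is not singular.*

*Proof.* If $A$ is singular, then $\eta_{\rm at}=0$ in all coordinates.

Otherwise choose $u\in\mathcal N(A)\setminus A$ and a projection $e\in A$ with $u^*eu\ne e$. These two projections have the same trace, so $p=e(1-u^*eu)$ is nonzero. Note that $p\le e$ and $upu^*\le1-e$.

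Enumerate the nonempty open rectangles in $X^2$ with rational vertices as $I_n\times J_n$, $n\ge1$. Inductively choose compact nowhere dense sets $E_n\subset I_n$ and $F_n\subset J_n$, all pairwise disjoint, with
$$0<\lambda(E_n)=\lambda(F_n)\le4^{-n}\tau(p).$$
This is possible because the finitely many earlier sets leave free two disjoint subintervals of $I_n$ and $J_n$. In these we place translates of a small Cantor set of positive measure.

Choose pairwise orthogonal projections $p_n\le p$ in $A$ with $\tau(p_n)=\lambda(F_n)$. The projections $p_n$ and $up_nu^*$ are then all pairwise orthogonal. Coordinatize the corresponding corners of $A$, and the remaining corner, separately, so that $p_n=1_{F_n}$ and $up_nu^*=1_{E_n}$. Then $1_{E_n}u1_{F_n}=up_n\neq0$. By (5), $\eta_{\rm at}(I_n\times J_n)>0$ for every $n$. ∎

**Example.** Let $D=\langle g,r\mid r^2=1,\ rgr=g^{-1}\rangle$ be the infinite dihedral group, and put $H=\langle g\rangle$ and $G=D*\mathbb Z$. The group $G$ is ICC, so $M=L(G)$ is a II₁ factor. Let $A=L(H)$, coordinatized by $g=e^{2\pi it}$.

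The bimodule $\ell^2(G)$ is the direct sum, over double cosets, of the cyclic bimodules $\ell^2(H\gamma H)$. The $(m,n)$ Fourier coefficient of the spectral measure of $\delta_\gamma$ is $1$ if $g^m\gamma g^n=\gamma$, and $0$ otherwise. This measure is therefore:

* uniform on the diagonal $s=t$, for $\gamma=1$;
* uniform on the antidiagonal $s=1-t$, for $\gamma=r$;
* $\lambda\otimes\lambda$, for each of the infinitely many double cosets outside $D$, since $\gamma D\gamma^{-1}\cap D=\{1\}$ when $\gamma\notin D$.

A vector commuting with $A$ is supported on the diagonal and so lies in $\ell^2(H)$. Hence $A$ is a masa. Theorem A gives $N=L(D)$, which has the non-scalar central element $g+g^{-1}$. Thus $A$ is neither singular nor semiregular. By Proposition 4, $\eta_{\rm at}$ nevertheless has full support in suitable coordinates. So the quantifier in part 4 cannot be dropped.

The same example shows how "mixed" must be understood. Taken literally, [8, Definition 5.1] asks that *every* summand $L^2(X^2,\mu_i)$ have both a nonzero atomic part and a nonzero atomless part in almost every fibre. Here $\lambda\otimes\lambda$ occurs with infinite multiplicity, so every decomposition of $L^2(A)^\perp$ has more than one summand. The antidiagonal occurs only once, so at most one summand has an atom in almost every fibre. The literal condition therefore fails, although $A\subsetneq N\subsetneq M$. Our definition is the one under which the bimodule statement restates the measure statement, as [8, Remark 5.11] intends.

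## References

The terminology for masas goes back to Dixmier [4].

1. A. Brothier, *The Takesaki equivalence relation for maximal abelian subalgebras*, Münster J. Math. 5 (2012), 59–72.
2. J. Cameron, J. Fang and K. Mukherjee, *Mixing and weakly mixing abelian subalgebras of type II₁ factors*, arXiv:1612.09569.
3. I. Chifan, *On the normalizing algebra of a MASA in a II₁ factor*, arXiv:math/0606225.
4. J. Dixmier, *Sous-anneaux abéliens maximaux dans les facteurs de type fini*, Ann. of Math. 59 (1954), 279–286.
5. H. A. Dye, *On groups of measure preserving transformations I, II*, Amer. J. Math. 81 (1959), 119–159, and 85 (1963), 551–576.
6. J. Feldman and C. C. Moore, *Ergodic equivalence relations, cohomology, and von Neumann algebras I, II*, Trans. Amer. Math. Soc. 234 (1977), 289–359.
7. R. V. Kadison, *Diagonalizing matrices*, Amer. J. Math. 106 (1984), 1451–1468.
8. K. Mukherjee, *Masas and bimodule decompositions of II₁ factors*, arXiv:0812.1257 (December 2008).
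9. S. Popa, *Orthogonal pairs of ∗-subalgebras in finite von Neumann algebras*, J. Operator Theory 9 (1983), 253–268.
10. S. Popa, *Notes on Cartan subalgebras in type II₁ factors*, Math. Scand. 57 (1985), 171–188.
11. S. Popa, *On a class of type II₁ factors with Betti numbers invariants*, Ann. of Math. 163 (2006), 809–899.
12. S. Popa, *Constructing MASAs with prescribed properties*, arXiv:1610.08945.
13. S. Popa and D. Shlyakhtenko, *Cartan subalgebras and bimodule decompositions of II₁ factors*, Math. Scand. 92 (2003), 93–102.
14. A. M. Sinclair and R. R. Smith, *Finite von Neumann Algebras and Masas*, Cambridge University Press, 2008.
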